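# Exact Tail Asymptotics for Random Walks in the Quarter Plane — Arbitrary Jumps and Arbitrary Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhao found four types of exact tail asymptotics for the stationary probabilities of a nearest-neighbour random walk in the quarter plane with non-zero drift. We remove the restrictions on both the jumps and the drift. The walks considered here have boundary layers of any width, and their jumps may be unbounded in every direction, subject to a Cramér condition. For non-zero drift, we prove that the same four types are the only ones, decide which one occurs, and show that the coefficient is strictly positive. All critical and periodic cases are included. For zero drift, with interior steps generating the lattice, we obtain a fifth type: an exact power law with an explicit exponent and an explicit profile, valid uniformly over the quadrant.

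## 1 Introduction

Let $\pi_{m,n}$ be the stationary distribution of a reflected random walk in $\mathbb Z_+^2$. For non-singular nearest-neighbour walks of genus 1, Li and Zhao [12] used a kernel method to show that, for fixed $j$ and up to a periodic coefficient,
$$\pi_{n,j}\sim c_j\,n^{\kappa}x_{dom}^{-n},\qquad \kappa\in\{0,-\tfrac12,-\tfrac32,1\}.\tag{1.1}$$
Their method uses the fact that the kernel is quadratic. Their identification of $\kappa$ and $x_{dom}$ assumes that two unknown constants do not vanish, and the genus condition excludes zero drift.

Kobayashi and Miyazawa [9] treated the nearest-neighbour case by another method, and in [10] found the decay rates when upward jumps are unbounded. The closest result to ours is that of Ignatiouk-Robert [7]. She obtained exact asymptotics along the axes and in oblique directions, also for transient walks, when the drift is non-zero and downward jumps have size at most one.

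Less is known for larger downward jumps. Borovkov and Mogul'skii [2] found logarithmic asymptotics for partially homogeneous chains, and exact asymptotics for a narrower class under additional conditions. Bounded downward jumps are allowed in [8], for transient walks that escape along both axes. A walk with bounded jumps can also be written as a two-dimensional quasi-birth-and-death process, for which see Ozawa and Kobayashi [15] and Ozawa [14]. The main theorem of [15], in its arXiv version, assumes that certain matrices have distinct eigenvalues. It gives the exponent at a branch point only as $-(2l+1)/2$ for some positive integer $l$.

For zero drift, recurrence criteria are given by Fayolle, Malyshev and Menshikov [4]. Menshikov and Popov [13] and Aspandiiarov and Iasnogorodski [1] proved upper and lower power estimates for the invariant measure. Exact power asymptotics are known for one-dimensional chains [3], and Williams [19] found the invariant density of reflected Brownian motion in a wedge. We know of no earlier asymptotic equivalent for the individual probabilities of a general zero-drift walk.

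We prove two theorems for partially homogeneous walks whose jumps may be unbounded in all directions.

* **Non-zero drift (Theorem 5.1).** Formula (1.1) holds with a strictly positive periodic coefficient. The type is determined by three numbers defined from the transition probabilities. No skip-free, spectral or non-vanishing hypothesis is used.
* **Zero drift (Theorem 6.1).** If the interior steps generate $\mathbb Z^2$, then
$$\pi_{m,n}\sim C\,\varpi^{(1)}_n\varpi^{(2)}_m\,r^{-\alpha}\cos(\alpha\theta-\theta_1)\qquad(m+n\to\infty),$$
with $C>0$. Here $(r,\theta)$ are polar coordinates adapted to the covariance, $\alpha$ and $\theta_1$ are explicit, and $\varpi^{(1)},\varpi^{(2)}$ are invariant measures of one-dimensional chains.

Thus every positive recurrent walk in our class whose interior steps generate $\mathbb Z^2$ has one of five types of exact tail asymptotics.

For non-zero drift we use half-plane walks, as in [2, 6], and an interlacing of the two boundaries, as in [10, 12]. The algebraic branch of the kernel is replaced by a resolvent, which we continue by a Fredholm argument familiar from scattering theory. The order of the singularity is found separately, from inequalities between positive quantities, so no cancellation can occur. For zero drift we combine power Lyapunov functions of the kind used in [1, 4, 13], Kondrat'ev's Mellin transform method [11], and a discrete Caccioppoli inequality.

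Section 2 describes the model. Section 3 studies the half-plane walk, and Section 4 the interlace of the two boundaries. Sections 5 and 6 contain the two main theorems. Section 7 gives examples and concluding remarks.

## 2 Description of the Model

Let $P$ be an irreducible stochastic matrix on $\mathbb Z_+^2$, and let $e_1,e_2$ be the unit vectors. We write $|z|=\max(|z_1|,|z_2|)$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

**Assumption 1.** There is $k\ge1$ such that, for $l=1,2$,
$$P(z+e_l,z'+e_l)=P(z,z')\quad\text{whenever } z_l,z_l'\ge k .$$

This is the partial homogeneity of [2]. The walks of [7, 12] have $k=1$. For large $N$ put
$$P_l(z,z')=P(z+Ne_l,z'+Ne_l),\qquad \mu(v)=P\big((N,N),(N,N)+v\big).$$
These quantities do not depend on $N$. The kernel $P_1$ lives on $\mathbb Z\times\mathbb Z_+$, the kernel $P_2$ on $\mathbb Z_+\times\mathbb Z$, and the free kernel $P_+(z,z')=\mu(z'-z)$ on $\mathbb Z^2$. Kernels and measures are extended by zero when needed. Let
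$$\phi(s,t)=\sum_v\mu(v)e^{sv_1+tv_2},\qquad D=\{(s,t)\in\mathbb R^2:\phi(s,t)\le1\}.$$

**Assumption 2.** The support of $\mu$ lies in no closed half-plane bounded by a line through $0$. For all $(s,t)$ in a neighbourhood of $D$,
$$\sup_z\sum_{z'}P(z,z')e^{s(z_1'-z_1)+t(z_2'-z_2)}<\infty .\tag{2.1}$$

Then $D$ is compact and convex, and contains $0$. By convexity, we can fix $\delta>0$ such that (2.1) holds uniformly within distance $4\delta$ of $D$. The kernels $P_1,P_2,P_+$ are stochastic and satisfy the same bound. The *drift* is $M=(M_1,M_2)=\nabla\phi(0,0)$.

The semigroup generated by the support of $\mu$ is a subgroup of $\mathbb Z^2$ of finite index $d$. In particular, it contains $d\mathbb Z^2$.

The second coordinate of the $P_1$-walk, called its *level*, is a Markov chain on $\mathbb Z_+$ with kernel $Q_1$. Define $Q_2$ symmetrically.

**Assumption 3.** The kernels $Q_1$ and $Q_2$ are irreducible.

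For nearest-neighbour walks, this says that the walk can step off each axis. Assumptions 1–3 hold throughout the paper.

When $P$ is recurrent, $\pi(z)=\pi_{z_1,z_2}$ denotes its invariant measure, normalized if it is finite. Let $\mathcal G_U$ be the Green function of the walk killed on a non-empty set $U$. We use the standard last-exit formula
$$\pi(z)=\sum_{u\in U}\pi(u)\sum_{z'\notin U}P(u,z')\,\mathcal G_U(z',z),\qquad z\notin U.\tag{2.2}$$
The role of the fundamental form is played by the identity
$$\pi(I-P_1)=\nu,\qquad\text{where }\ \nu=\pi(P-P_1).\tag{2.3}$$

## 3 The Half-Plane Walk and Its Branch Point

In Sections 3–5, the walk is positive recurrent and $M\ne0$. The interior of $D$ is then $D^\circ=\{\phi<1\}\neq\emptyset$.

Let $[s_-,s_+]$ and $[t_-,t_+]$ be the projections of $D$ on the axes. Put
$$\underline t(s)=\min\{t:(s,t)\in D\},\qquad \underline s(t)=\min\{s:(s,t)\in D\}.$$
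These functions are continuous and convex, and are non-positive at $0$. Every statement below has a symmetric counterpart with the coordinates exchanged.

The *weight* of a $P_1$-path is its probability multiplied by $e^{sa}$, where $a$ is its horizontal displacement. Let $A_{ij}(s)$ be the total weight of single steps from level $i$ to level $j$, and write
$$R(s)=\sum_{n\ge0}A(s)^n,\qquad R_{ij}(s)=\sum_a r_{ij}(a)e^{sa}.$$
An *excursion* is a path from level $j$ stopped at its first return to that level. Let $\rho_j(s)$ be the total weight of excursions. Let $f_{ij}(s)$ be the total weight of first-passage paths from level $i$ to level $j$, with $f_{jj}=1$. Then
$$R_{ij}(s)=\frac{f_{ij}(s)}{1-\rho_j(s)}\quad\text{if }\rho_j(\operatorname{Re}s)<1.\tag{3.1}$$
For real $s$, the condition $\rho_j(s)<1$ means $R_{jj}(s)<\infty$. By Assumption 3, it does not depend on $j$.

**Lemma 3.1.** *Fix $j$, and let $J=\{s\in[s_-,s_+]:\rho_j(s)<\infty\}$.*

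1. *The set $J$ is relatively open and $\rho_j$ is continuous on it. Moreover, $f_{ij}(s)\asymp e^{\underline t(s)i}$, uniformly in $i\geq 0$ and in $s$ in compact subsets of $J$.*
2. *For some $a_0$, every integer in $a_0+d\mathbb Z$ is the displacement of an excursion.*
3. *If $s_+\in J$, then $\rho_j'(s_+-)=+\infty$. If $s_-\in J$, then $\rho_j'(s_-+)=-\infty$.*

*Proof.* **1.** From a level $i\ge k$, the kernels $P_1$ and $P_+$ differ only in steps ending below level $k$. By (2.1), uniformly within distance $2\delta$ of $D$,
$$\sum_lA_{il}(s)e^{tl}=e^{ti}\big(\phi(s,t)+O(e^{-2\delta i})\big).\tag{3.2}$$
Take $t=\underline t(s)$ and $\psi_i^\pm=e^{ti}(1\pm\frac12e^{-\delta i})$. On $[s_-,s_+]$ we have $\phi(s,t-\delta)\ge1+c$. Hence there is $L>\max(j,k)$, independent of $s$, such that $A\psi^-\le\psi^-$ and $A\psi^+\ge\psi^+$ at all levels $i\ge L$.

For $i\ge L>l$, let $W_{il}$ be the weight of paths from level $i$ that first enter $[0,L)$ at level $l$. Iterating the two inequalities gives
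$$\sum_lW_{il}\psi_l^-\le\psi_i^-,\qquad \sum_lW_{il}\psi^+_l\ge\psi_i^+ .$$
In the second iteration the remainder tends to zero. Indeed, the probability law $\mu(v)e^{sv_1+tv_2}$ has vertical mean $\partial_t\phi\le0$, so the walk with this step law leaves $[L,\infty)$ almost surely. Therefore $\sum_lW_{il}\asymp e^{ti}$.

Let $B(s)$ be the $L\times L$ matrix of weights between successive visits to $[0,L)$. It is irreducible. Its entries are Laplace transforms of positive measures and are finite on $[s_-,s_+]$, hence continuous there. By irreducibility, $\rho_j(s)<\infty$ exactly when $B(s)$, with row and column $j$ deleted, has spectral radius less than one. This condition is open. Under it, $\rho_j$ and the $f_{lj}$ with $l<L$ are continuous and positive. Finally, $f_{ij}=\sum_lW_{il}f_{lj}$ for $i\ge L$.

**2.** Fix an excursion that visits a level above $\max(j,k)$. At that visit we may insert any free path that has vertical displacement zero and never goes below its starting level. Every free path with vertical displacement zero has a cyclic rearrangement of this kind. Since every vector in $d\mathbb Z\times\{0\}$ is a sum of steps of $\mu$, the claim follows.

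**3.** Let $(S_n^1,S_n^2)$ be the free walk tilted at $(s_+,\underline t(s_+))$. Its horizontal mean is positive and its vertical mean is zero. By the insertion and cyclic rearrangement just described, the positive part of the series for $\rho_j'(s_+)$ is at least
$$c\sum_n\frac1n\,\mathbb E\big[(S_n^1+a_0)^+;\,S_n^2=0\big].$$
This diverges, because $S^2$ is recurrent and $\mathbb P(S^1_n<c'n)$ is summable for small $c'>0$. The negative part is finite, since $J$ contains points smaller than $s_+$. The proof at $s_-$ is the same. ∎

**Lemma 3.2.** *We have $\min(M_1,M_2)<0$. There is $\sigma_1\in(0,s_+]$ such that, for all $j$, $\rho_j<1$ on $(0,\sigma_1)$ and one of the following holds:*

* *$\rho_j(\sigma_1)=1$;*
* *$\sigma_1=s_+$ and $\rho_j(s_+)<1$.*

*Proof.* Let $U_n$ be an integer random walk started at $0$, with non-negative mean. Let $T$ be the first time it is negative, and let $N$ be a stopping time. If $\mathbb E(T\wedge N)<\infty$, Wald's identity gives
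$$1\le \mathbb E[1+U_N;\,N<T].\tag{3.3}$$

Suppose $M_1>0$ and $M_2\ge0$. Let $U$ be the vertical part of the free walk, and let $N$ be the first time its horizontal part is below $-L$. Then $T\wedge N$ has the law of the exit time from $[k,\infty)^2$ of the $P$-walk started at $(k+L,k)$, so it has finite mean. But the right side of (3.3) tends to $0$ as $L\to\infty$, by Chernoff's bound and the Cauchy–Schwarz inequality. This contradiction and symmetry prove the first claim. In particular, $s_+>0$.

Since $\rho_j(0)\le1$, convexity and Lemma 3.1 reduce the second claim to showing that $\rho_j(s)<1$ for small $s>0$. If $M_2>0$, then $\rho_j(0)<1$. If $M_2=0$, then $s_-=0$ and Lemma 3.1(3) applies.

Let $M_2<0$. By (3.2) with $s=0$ and small $t>0$, the duration of an excursion has an exponential moment. Its largest absolute horizontal displacement $\xi$ therefore has all moments.

Suppose $\rho_j'(0)\ge0$. Let $U_n$ be the displacement after $n$ excursions. Let $N$ be the index of the first excursion during which the total displacement goes below $-L$. Then $N$ is at most the number of steps needed to go below $-L$. That number has the law of the hitting time of $\{z_1<k\}$ by the $P$-walk from $(k+L,j)$, so $\mathbb EN<\infty$.

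By duality, the expected number of visits of $U$ to $a\ge0$ before $T$ is the weak ascending ladder renewal mass at $a$. This is bounded in $a$, since $\mathbb P(U_1>0)>0$. The right side of (3.3) is thus at most
$$C\sum_{a\ge0}\mathbb E[1+a+\xi;\ \xi>L+a],$$
which tends to $0$ as $L\to\infty$. This contradiction gives $\rho_j'(0)<0$. ∎

We call $\zeta\in\mathbb C$ *exceptional* if $d\operatorname{Im}\zeta\in2\pi\mathbb Z$. By the equality case of the triangle inequality,
$$\phi(\zeta,u)=1\ \text{ and }\ (\operatorname{Re}\zeta,\operatorname{Re}u)\in\partial D\quad\Longrightarrow\quad \zeta\text{ and }u\text{ are exceptional}.\tag{3.4}$$
In this situation $\phi$ is invariant under translation by the imaginary part of $(\zeta,u)$.

The *local parameter* at $\zeta$ is
$$w=\zeta-s\ \text{ if }\operatorname{Re}\zeta<s_+,\qquad w=\sqrt{\zeta-s}\ \text{ if }\operatorname{Re}\zeta=s_+ .$$
Let $\ell^1_t$ be the space of row vectors with $\sum_i|v_i|e^{ti}<\infty$, and $\ell^\infty_t$ the space of column vectors with $\sup_i|v_i|e^{-ti}<\infty$. A matrix $K$ acts on both with norm
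$$\|K\|_t=\sup_i\sum_l|K_{il}|e^{t(l-i)}.$$

**Lemma 3.3.**

1. *If $0<s_0<\sigma_1$ and $(s_0,t)\in D^\circ$, then $\|R(s_0)\|_t<\infty$. In this norm, $R$ extends meromorphically to the strip $\{s:(\operatorname{Re}s,t)\in D^\circ\}$.*
2. *Let $0<\operatorname{Re}\zeta\le\sigma_1$, $t_0=\underline t(\operatorname{Re}\zeta)$ and $\varepsilon>0$. The column $R_{\cdot j}$ extends to an $\ell^\infty_{t_0+\varepsilon}$-valued meromorphic function of $w$ near $0$. It has no pole at $w=0$ unless $\rho_j(\zeta)=1$. If $\zeta$ is not exceptional, it is analytic in $s$ at $\zeta$.*

*Proof.* **1.** In the strip, $A(s)$ is analytic in norm. Its restriction to levels $\ge k$ has norm at most $\phi(\operatorname{Re}s,t)<1$. Taking the Schur complement reduces the inversion of $I-A(s)$ to that of $I-B_k(s)$, where $B_k$ is an analytic $k\times k$ matrix. Since $\sum_nB_k(s_0)^n=(R_{il}(s_0))_{i,l<k}$ is finite, both assertions follow.

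**2.** If $\operatorname{Re}\zeta<s_+$, the continuation follows from part 1. Let $\operatorname{Re}\zeta=s_+$, and take $\varepsilon<\delta$ small. For small $w>0$, the matrix on $\mathbb Z$ given by
$$A^+_{il}=\sum_a\mu(a,l-i)e^{sa+t_0(l-i)}$$
has $\ell^\infty$-norm less than one. Its resolvent $\Gamma=(I-A^+)^{-1}$ has entries $\Gamma_{il}=g_{l-i}$, where
$$g_l=\frac1{2\pi \mathrm i}\int_{t_0-\mathrm i\pi}^{t_0+\mathrm i\pi}\frac{e^{-(t-t_0)l}}{1-\phi(s,t)}\,dt .$$

At $(s_+,t_0)$ we have $\partial_t\phi=0$, $\partial_t^2\phi>0$ and $\partial_s\phi>0$. Hence, for small complex $w$, the zeros of the denominator in $|\operatorname{Re}t-t_0|\le\varepsilon/2$ are the points $u+\eta(\pm w)$. Here $\eta$ is analytic, $\eta(0)=0$ and $\eta'(0)>0$. The point $u$ runs over the zeros of $1-\phi(\zeta,\cdot)$ on $\operatorname{Re}t=t_0$, which form a finite set modulo $2\pi\mathrm i$ by (3.4).

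Move the contour by $\varepsilon/2$, to the right if $l\ge0$ and to the left if $l<0$. The residue theorem shows that $wg_l$ is analytic near $w=0$ and is uniformly $O(e^{\varepsilon|l|/2})$. Its value at $w=0$ is $c\sum_ue^{-(u-t_0)l}$, with the same $c$ for both signs of $l$. So the residue of $\Gamma$ has finite rank.

Define a matrix $\widehat A$ on $\mathbb Z$ by
$$\widehat A_{il}=\begin{cases}A_{il}(s)e^{t_0(l-i)},&i,l\ge0,\\ A^+_{il},&i,l<0,\\0,&\text{otherwise.}\end{cases}$$
The difference $K=\widehat A-A^+$ vanishes if $i,l\ge k$ or $i,l<0$. By (2.1), $|K_{il}|\le Ce^{-\delta(|i|+|l|)}$. On the Hilbert space with squared norm $\sum_i|v_i|^2e^{-2\varepsilon|i|}$, the operators $\Gamma K$ therefore form a meromorphic Hilbert–Schmidt family with finite-rank principal part.

For small $w>0$, the operator $I-\Gamma K$ is injective, hence invertible. Indeed, a solution of $v=\Gamma Kv$ is bounded and satisfies $v=\widehat Av$, while $\sum_n|\widehat A|^n$ is bounded on $\ell^\infty$ by part 1.

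We now use the meromorphic Fredholm theorem [16, Theorem XIII.13]. It says that if a meromorphic family of compact operators on a connected domain has finite-rank principal parts, and the identity minus the family is invertible at one point, then the inverse is meromorphic. Thus $(I-\Gamma K)^{-1}\Gamma_{\cdot j}$ is meromorphic in $w$. For small $w>0$ it equals column $j$ of $\sum_n\widehat A^n$. This gives the continuation. If $\zeta$ is not exceptional, there are no zeros $u$, and the construction is meromorphic in $s$ itself.

A pole of the column must be a pole of some entry. By (3.1) and the bound $|f_{ij}(s)|\le f_{ij}(\operatorname{Re}s)$, this requires $\rho_j(\zeta)=1$. Since $\rho_j(\operatorname{Re}\zeta)\le1$, Lemma 3.1(2) then forces $\zeta$ to be exceptional. ∎

**Corollary 3.1.** *Let $s\uparrow\sigma_1$, with $w$ the local parameter at $\sigma_1$. If $\rho_j(\sigma_1)=1$, then $R_{jj}(s)\asymp1/w$. Otherwise $R_{jj}(s)\asymp1$ and $R_{jj}'(s)\asymp1/w$.*

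*Proof.* The function $\rho_j=1-1/R_{jj}$ is meromorphic in $w$ and bounded for small $w>0$, so it is analytic at $w=0$. Its coefficient of $w$ is negative. This follows from convexity if $\sigma_1<s_+$, and from Lemma 3.1(3) if $\sigma_1=s_+$. ∎

## 4 Interlace of the Unknown Generating Functions

Put
$$F_j(s)=\sum_n\pi_{n,j}e^{sn},\qquad G_i(t)=\sum_n\pi_{i,n}e^{tn},\qquad \Pi(s,t)=\sum_z\pi(z)e^{sz_1+tz_2}.$$
Given $j$ and $j'$, Assumption 3 provides an integer $a$ such that $\pi_{n+a,j'}\ge c\pi_{n,j}$ for large $n$. Hence all the $F_j$ have the same abscissa of convergence $\tau_1\ge0$. Define $\tau_2$ from the $G_i$ in the same way.

For a residue class $\mathcal R$ modulo $d$, let $F_j^{\mathcal R}$ be the part of $F_j$ with $n\in\mathcal R$. Let $V=\{z:z_1<k\}$.

**Lemma 4.1.** *Uniformly for $0<s<\sigma_1$,*
$$F_j(s)\le C\,R_{jj}(s)\sum_{i<k}G_i(\underline t(s)).$$

*Proof.* Apply (2.2) with $U=V$. We have $\mathcal G_V((m,i),(m+a,j))\le r_{ij}(a)$. By Lemma 3.1, $R_{ij}(s)\le Ce^{\underline t(s)i}R_{jj}(s)$. Now sum over the step leaving $V$, using (2.1) at $(s,\underline t(s))$. The terms of $F_j$ with $n<k$ are absorbed in the constant. ∎

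The following converse replaces the non-vanishing hypothesis of [12]. Infinite values are allowed in it.

**Lemma 4.2.** *The following hold for every $j$ and every class $\mathcal R$.*

1. *As $s\uparrow\sigma_1$, $F_j^{\mathcal R}(s)\ge cR_{jj}(s)$.*
2. *If $\rho_j(s_+)<1$, then $\sum_{n\in\mathcal R}n\pi_{n,j}e^{sn}\ge c(s_+-s)^{-1/2}$ as $s\uparrow s_+$.*
3. *Let $0<s_0\le\sigma_1$ and $t_0=\underline t(s_0)$, with $\partial_s\phi(s_0,t_0)>0$. Suppose that $\pi_{m,i}\ge ce^{-t_0i}$ for all $m<k$ and $i\ge0$. Then, as $s\uparrow s_0$,*
$$F_j^{\mathcal R}(s)\ge \frac{cR_{jj}(s)}{t_0-\underline t(s)}.$$

*Proof.* Let $\xi_i=\mathbf 1_{\{i=j\}}$ in parts 1 and 2, and $\xi_i=e^{-t_0i}$ in part 3. We claim that, for each $m\ge k$,
$$\pi(z)\ge c_m\sum_i\xi_i\,\mathcal G_V((m,i),z),\qquad z\notin V.\tag{4.1}$$
For a single $i$, retain in (2.2) the paths that begin with a fixed path from $V$ to $(m,i)$ which does not return to $V$. This also handles any finite set of indices $i$.

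For part 3, Assumption 3 gives a $P_2$-path from a column $m'<k$ to column $m$ which does not return to the columns below $k$. All its sufficiently high translates are $P$-paths of the same probability. Retaining in (2.2) the paths that begin with these translates proves (4.1).

Let $r^L_{ij}(a)$ and $R^L_{ij}(s)$ count only paths whose horizontal displacement never goes below $-L$. For $m\ge k+L$ we have $\mathcal G_V((m,i),(m+a,j))\ge r^L_{ij}(a)$. Adding (4.1) over $d$ consecutive such values of $m$ gives
$$F_j^{\mathcal R}(s)\ge c_L\sum_i\xi_iR^L_{ij}(s),\qquad \sum_{n\in\mathcal R}n\pi_{n,j}e^{sn}\ge c_L\sum_{a>0}a\,r^L_{jj}(a)e^{sa}.\tag{4.2}$$
Split each discarded path at the first time its displacement is below $-L$. For $0<s'<s<\sigma_1$, this gives
$$R_{ij}(s)-R^L_{ij}(s)\le e^{-(s-s')L}\sum_lR_{il}(s')R_{lj}(s).\tag{4.3}$$
If $t\ge\underline t(s)$, then by Lemma 3.1 the right side is at most
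$$Ce^{-(s-s')L}\,\|R(s')\|_t\,e^{ti}R_{jj}(s).\tag{4.4}$$

**1.** Take $t=\underline t(\sigma_1)$ if $\sigma_1=s_+$, and take $t$ slightly larger than $\underline t(\sigma_1)$ otherwise. Fix $s'<\sigma_1$ close enough to $\sigma_1$ that $(s',t)\in D^\circ$. By Lemma 3.3 and (4.4), a large fixed $L$ gives $R^L_{jj}(s)\ge\frac12R_{jj}(s)$ for all $s$ near $\sigma_1$. Apply (4.2).

**2.** Put $t_0=\underline t(s_+)$ and $w=\sqrt{s_+-s}$. Fix $s'\in(0,s_+)$ and $\varepsilon>0$ with $(s',t_0+\varepsilon)\in D^\circ$. Write $R^+_{lj}(s)=\sum_{a>0}a\,r_{lj}(a)e^{sa}$. The column $R_{\cdot j}$ is analytic in $w$ by Lemma 3.3, so
$$R^+_{lj}(s)\le R_{lj}'(s)+CR_{lj}(s')\le Ce^{(t_0+\varepsilon)l}/w .$$
In the splitting used for (4.3), the first piece has negative displacement. The discarded paths therefore contribute to $R_{jj}^+(s)$ at most
$$e^{-(s-s')L}\sum_lR_{jl}(s')R^+_{lj}(s)\le Ce^{-(s-s')L}/w .$$
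On the other hand, $R^+_{jj}\ge R'_{jj}\ge c/w$ by Corollary 3.1. Choose $L$ large and apply (4.2).

**3.** Fix $s'\in(0,s_0)$ with $(s',t_0)\in D^\circ$. The norm $\|R(s')\|_t$ is convex in $t$ and finite near $t_0$, hence bounded near $t_0$. Use (4.4) with $t=\underline t(s)$, together with the lower bound in Lemma 3.1(1). For a large fixed $L$ we obtain $R^L_{ij}(s)\ge ce^{\underline t(s)i}R_{jj}(s)$ for all $i$ and all $s$ near $s_0$. Sum the geometric series in (4.2). ∎

**Lemma 4.3.** *We have $0<\tau_l\le\sigma_l$ for $l=1,2$. If $(s,t)\in D^\circ$, $s<\tau_1$ and $t<\tau_2$, then $\Pi(s,t)<\infty$.*

*Proof.* The upper bounds follow from Lemma 4.2(1), (2) and Corollary 3.1.

For positivity, we may assume $M_2<0$ by Lemma 3.2. Then $\underline s(t)<0$ for small $t>0$, so the symmetric form of Lemma 4.1 gives $\tau_2>0$. Since $\underline t(0)\le0<\tau_2$, Lemma 4.1 gives $\tau_1>0$.

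Finally, apply (2.2) with $U=\{\min(z_1,z_2)<k\}$, and bound $\mathcal G_U$ by the free Green function. This gives
$$\Pi(s,t)\le \frac{C}{1-\phi(s,t)}\sum_{i<k}\big(F_i(s)+G_i(t)\big).\qquad∎$$

Put $\nu_i(s)=\sum_m\nu(m,i)e^{sm}$. Suppose $0<\operatorname{Re}s<\tau_1$ and $\underline t(\operatorname{Re}s)<\tau_2$. For $t$ slightly above $\underline t(\operatorname{Re}s)$, Lemma 4.3 shows that (2.3) transforms into an identity in $\ell^1_t$. Inverting it by Lemma 3.3 gives
$$F_j(s)=\sum_i\nu_i(s)R_{ij}(s).\tag{4.5}$$

The kernel $P-P_1$ is supported on pairs with $\min(z_1,z_1')<k$. For such pairs with $z_1\geq0$, and for real $s'\le s$,
$$e^{sz_1'}\le Ce^{s'z_1}\big(e^{s(z_1'-z_1)}+e^{s'(z_1'-z_1)}\big).\tag{4.6}$$
Hence, when $(s,t)$ and $(s',t)$ are within $4\delta$ of $D$,
$$\sum_z|\nu(z)|e^{sz_1+tz_2}\le C\,\Pi(s',t).\tag{4.7}$$

## 5 Tail Asymptotics for Non-Zero Drift

We adopt notation parallel to [12]. Let $x_3=e^{s_+}$ and $Y_0(x)=e^{\underline t(\log x)}$.

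* Let $x^*$ be the solution of $\rho_0(\log x)=1$ in $(1,x_3]$. Define $y^*$ symmetrically.
* Let $\widetilde x_1$ be the solution of $Y_0(x)=y^*$ in $(1,x_3]$.

Each solution is unique by convexity and Lemma 3.2, and is set to $\infty$ if it does not exist. Thus $e^{\sigma_1}=\min(x^*,x_3)$. For nearest-neighbour walks, the equation for $x^*$ is the equation $h_1(x,Y_0(x))=0$ of [12].

**Theorem 5.1.** *Let the walk be positive recurrent with $M\ne0$, and put*
$$x_{dom}=\min\{x^*,\widetilde x_1,x_3\}>1.$$
*For every $j\ge0$ there is a strictly positive $d$-periodic sequence $c_j(n)$ such that*
$$\pi_{n,j}=\big(c_j(n)+O(n^{-1/2})\big)\,n^{\kappa}\,x_{dom}^{-n}.\tag{5.1}$$
*The exponent is as follows.*

* ***Case 1:*** *$\kappa=0$ if $x_{dom}<x_3$ and $x^*\ne\widetilde x_1$, or if $x^*=\widetilde x_1=x_3$.*
* ***Case 2:*** *$\kappa=-\frac12$ if exactly one of $x^*$ and $\widetilde x_1$ equals $x_3$, and $x_{dom}=x_3$.*
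* ***Case 3:*** *$\kappa=-\frac32$ if $x_3<\min\{x^*,\widetilde x_1\}$.*
* ***Case 4:*** *$\kappa=1$ if $x^*=\widetilde x_1<x_3$.*

*In particular, $c_j$ is constant if the support of $\mu$ generates $\mathbb Z^2$.*

We first isolate the Tauberian step.

**Lemma 5.1.** *Suppose that $F_j$ continues analytically to the non-exceptional points of the line $\operatorname{Re}s=\tau_1$, and meromorphically in the local parameter to the exceptional ones. Let $w$ be the local parameter at $\tau_1$, and let $s\uparrow\tau_1$.*

1. *If $q\ge1$ and $F_j^{\mathcal R}(s)\asymp w^{-q}$ for all $\mathcal R$, put $\kappa=q-1$ when $\tau_1<s_+$, and $\kappa=q/2-1$ when $\tau_1=s_+$.*
2. *If $\tau_1=s_+$, $F_j$ is bounded, and $(F_j^{\mathcal R})'(s)\ge c/w$ for all $\mathcal R$, put $\kappa=-3/2$.*

*In either case (5.1) holds with $e^{\tau_1}$ in place of $x_{dom}$, and with $c_j$ strictly positive and $d$-periodic.*

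*Proof.* The singularities of $\sum_n\pi_{n,j}x^n$ on its circle of convergence lie among the $d$ points $\xi$ with $\xi^d=e^{d\tau_1}$, and there is at least one. At each of them the function has a convergent expansion in powers of $(1-x/\xi)^{1/2}$, with finitely many negative powers.

By the transfer theorem for finitely many singularities [5, Theorem VI.5], the contributions of these points add. A term $(1-x/\xi)^{-p}$ contributes $\xi^{-n}n^{p-1}(1+O(1/n))/\Gamma(p)$, and analytic terms contribute nothing. So (5.1) holds with some exponent $\kappa'\in\frac12\mathbb Z\setminus\{-1,-2,\dots\}$ and some $d$-periodic $c_j$ that is not identically zero. Clearly $c_j\ge0$.

If $\kappa'<-1$, then $F_j$ is bounded. If $\kappa'>-1$, summation gives
$$F_j^{\mathcal R}(s)=\big(d^{-1}\Gamma(\kappa'+1)\,c_j(\mathcal R)+o(1)\big)(\tau_1-s)^{-\kappa'-1}.$$
In case 1, comparison with the hypothesis gives $\kappa'=\kappa$, and then $c_j(\mathcal R)>0$ for every $\mathcal R$.

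In case 2, we must have $\kappa'\le-3/2$. If $\kappa'<-3/2$ or $c_j(\mathcal R)=0$, then $(F_j^{\mathcal R})'=o(1/w)$, contrary to the hypothesis. ∎

*Proof of Theorem 5.1.* We distinguish two situations.

**(A) Suppose $\underline t(\tau_1)<\tau_2$.** If $\tau_1<\sigma_1$, Lemma 4.1 would make $F_j$ finite beyond $\tau_1$. Hence $\tau_1=\sigma_1$. By convexity, $\underline t<\tau_2\le\log y^*$ on $[0,\tau_1]$. So $\widetilde x_1>e^{\tau_1}=x_{dom}$.

Choose $t\in(\underline t(\tau_1),\tau_2)$ close to $\underline t(\tau_1)$, and $s'<\tau_1$, such that $(s',t)\in D^\circ$. By (4.7) and Lemma 4.3, $(\nu_i(s))_i$ is an analytic $\ell^1_t$-valued function near the line $\operatorname{Re}s=\tau_1$. Formula (4.5) and Lemma 3.3(2) give the continuation required in Lemma 5.1.

Lemmas 4.1 and 4.2(1) give $F_j^{\mathcal R}\asymp R_{jj}$. If $x^*=x_{dom}$, this is of order $1/w$, and Lemma 5.1(1) applies with $q=1$. Otherwise $F_j$ is bounded, and Lemmas 4.2(2) and 5.1(2) apply. This proves the theorem in situation (A).

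We record a further conclusion when $\tau_1<s_+$. The argument then works for any $t<\tau_2$ with $(\tau_1,t)\in D^\circ$. By Lemma 3.3(1), the whole vector $(F_j(s))_j$ is meromorphic in $\ell^1_t$ near the line $\operatorname{Re}s=\tau_1$. Its poles on that line are exceptional and simple, because this holds for each entry.

**(B) Suppose $\underline t(\tau_1)\ge\tau_2$.** Put $t_0=\tau_2$. There is $s_0\in(0,\tau_1]$ with $\underline t(s_0)=t_0$. Since $\underline t(0)\le0<t_0$, convexity gives $\partial_s\phi(s_0,t_0)>0$. It follows that
$$\underline s(\tau_2)<s_0\le\tau_1\qquad\text{and}\qquad\tau_2<t_+ .$$
The vertical direction is therefore in situation (A), away from its branch point. Thus $y^*=e^{\tau_2}$, and $\pi_{m,i}\asymp e^{-t_0i}$ for each fixed $m$.

By Lemma 4.2(3), $F_j(s)\to\infty$ as $s\uparrow s_0$. Hence $s_0=\tau_1$ and $\widetilde x_1=e^{\tau_1}=x_{dom}$. Since $t_0-\underline t(s)\asymp w$, Lemmas 4.1 and 4.2(3) give
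$$F_j^{\mathcal R}(s)\asymp R_{jj}(s)/w\asymp w^{-q},$$
where $q=2$ if $x^*=x_{dom}$ and $q=1$ otherwise. By Lemma 5.1, it remains to continue $F_j$.

Fix $s'<\tau_1$ with $(s',t_0)\in D^\circ$, and write
$$P-P_1=(P_2-P_+)+K,\qquad K=P-P_1-P_2+P_+ .$$
The first summand is invariant under vertical translation. Thus, for $\operatorname{Re}s$ near $\tau_1$ and $\operatorname{Re}t$ slightly below $t_0$,
$$\sum_i\nu_i(s)e^{ti}=\sum_mG_m(t)\,k_m(s,t)+\sum_{z,z'}\pi(z)K(z,z')e^{sz_1'+tz_2'},\tag{5.2}$$
where
$$k_m(s,t)=\sum_{z'}(P_2-P_+)((m,0),z')\,e^{sz_1'+tz_2'}.$$
By (4.6), $k_m$ is analytic and $O(e^{s'm})$ for $(\operatorname{Re}s,\operatorname{Re}t)$ near $(\tau_1,t_0)$.

The kernel $K$ vanishes if $z_1,z_1'\ge k$, and also if $z_2,z_2'\ge k$. We may therefore use (4.6) in both coordinates. The last sum in (5.2) is dominated by $C\,\Pi(s',t')<\infty$, for a fixed $t'$ slightly below $t_0$. So this sum is analytic for $(\operatorname{Re}s,\operatorname{Re}t)$ near $(\tau_1,t_0)$.

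By the last paragraph of (A), $(G_m(t))_m$ is meromorphic in $\ell^1_{s'}$ near $\operatorname{Re}t=t_0$. Modulo $2\pi\mathrm i$, it has finitely many poles $u$ on that line, all simple. Extract coefficients in (5.2), and move the contour to $\operatorname{Re}t=t_0+\varepsilon$. We obtain
$$\nu_i(s)=\sum_uc_u(s)e^{-ui}+\nu_i^\circ(s),\qquad \nu^\circ_i(s)=O(e^{-(t_0+\varepsilon)i}),$$
with all terms analytic near $\operatorname{Re}s=\tau_1$. Lemma 3.3(2) continues the contribution of $\nu^\circ$ to (4.5).

For the remaining terms, let $\mathbf e_u$ be the row vector $(e^{-ui})_{i\ge0}$. By Assumption 1 and (2.1),
$$\mathbf e_u(I-A(s))=(1-\phi(s,u))\,\mathbf e_u+\mathbf b_u(s),$$
where $\mathbf b_u$ is analytic with entries $O(e^{-(t_0+\delta)i})$. For $\operatorname{Re}s$ slightly below $\tau_1$, this identity holds in $\ell^1_t$ for some $t<t_0$ with $(\operatorname{Re}s,t)\in D^\circ$. Hence
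$$\mathbf e_uR(s)=\frac{\mathbf e_u-\mathbf b_u(s)R(s)}{1-\phi(s,u)} .$$
Lemma 3.3(2) continues each entry of the numerator. By (3.4), the denominator vanishes on $\operatorname{Re}s=\tau_1$ only at exceptional points. This is the required continuation. ∎

## 6 Tail Asymptotics for Zero Drift

In this section $M=0$ and $d=1$. Recurrence is not assumed. Since $D=\{0\}$, condition (2.1) only asks for some exponential moment.

We decrease $\delta$ so that, in $|\operatorname{Re}t|\le2\delta$, the only zeros of $1-\phi(0,t)$ and $1-\phi(t,0)$ are the double zeros at $2\pi\mathrm i\mathbb Z$. Let $\Sigma$ be the covariance matrix of $\mu$. We write $\pi(f)=\sum_z\pi(z)f(z)$, and similarly for other measures.

### 6.1 Reflection vectors and the main result

Let $m_1(j)\in\mathbb R^2$ be the mean step of the $P_1$-walk at level $j$, and define $m_2$ symmetrically. By Assumptions 1 and 2, $m_l(j)=O(e^{-\delta j})$, and the matrix of second moments is $\Sigma+O(e^{-\delta j})$.

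**Lemma 6.1.** *The chain $Q_l$ is recurrent, and it has an invariant measure with $\varpi^{(l)}_j=1+O(e^{-\delta j})$. Moreover:*

1. *If $g(j)=O(e^{-\delta j})$ and $\varpi^{(l)}(g)=0$, then $(I-Q_l)u=g$ has a solution with $u(j)=O(e^{-\delta j})$.*
2. *The vectors $M^{(l)}=\sum_j\varpi^{(l)}_jm_l(j)$ satisfy $M^{(1)}_2=\Sigma_{22}/2$ and $M^{(2)}_1=\Sigma_{11}/2$.*

*Proof.* Take $l=1$ and omit this index. Let $\bar\mu$ be the vertical marginal of $\mu$, or its reflection. We first note the following fact.

(∗) If $v$ is bounded on $\mathbb Z$, vanishes on the negative integers, and satisfies $(v-v*\bar\mu)_j=O(e^{-\delta|j|})$, then $v_j=\mathrm{const}+O(e^{-\delta j})$ as $j\to\infty$.

Indeed, taking transforms in $-\delta<\operatorname{Re}t<0$ gives $v=E*(v-v*\bar\mu)$, where $E$ is the coefficient sequence of $1/(1-\phi(0,\pm t))$ in that strip. A contour shift gives
$$E_i=(ai+a')\mathbf 1_{\{i\ge0\}}+O(e^{-2\delta|i|}).$$
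So $v_j$ is affine in $j$ up to $O(e^{-\delta j})$, and boundedness removes the linear term.

The chain $Q$ returns to $[0,k)$ almost surely, so it is recurrent. It is not positive recurrent, because a centred walk has infinite mean exit time from a half-line.

The Green function of $Q$ killed on $[0,k)$ is at most $C(1+\min(i,j))$ at $(i,j)$. This is the classical half-line bound for centred walks of finite variance [17, §19]. By the last-exit formula, the invariant measure $\varpi$ is bounded. It satisfies the hypothesis of (∗), so it converges exponentially fast. The limit is positive, since $\varpi$ is not summable. We normalize the limit to $1$.

**1.** Let $u(i)$ be the expected sum of $g$ along the chain started at $i$, before its first visit to $0$ at a positive time. The expected number of visits to $j$ during this period is at most $C(1+j)$, so $u$ is bounded. Also $u(0)=\varpi(g)/\varpi_0=0$, which gives $(I-Q)u=g$. Apply (∗) and subtract the limit of $u$.

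**2.** Let $\psi$ be smooth with compact support, with $\psi(y)=y$ near $0$. Apply $\varpi(Q-I)=0$ to the function $N\psi(j/N)$. By Taylor's formula, letting $N\to\infty$ gives
$$0=M^{(1)}_2+\tfrac12\Sigma_{22}\int_0^\infty\psi''=M^{(1)}_2-\tfrac12\Sigma_{22}.\qquad∎$$

Choose a linear map $T$ with $T\Sigma T^{\mathsf t}=I$ that takes the quadrant onto the wedge $0\le\theta\le\beta$, and takes $e_1$ into the ray $\theta=0$. Then
$$\cos\beta=-\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}} .$$
Let $(r,\theta)$ be the polar coordinates of $Tz$. The operator $\mathcal L=\frac12\sum_{a,b}\Sigma_{ab}\partial_a\partial_b$ becomes half the Laplacian.

By Lemma 6.1(2), the vector $TM^{(l)}$ makes an angle $\theta_l\in(-\pi/2,\pi/2)$ with the inward normal to side $l$ of the wedge. This angle is counted positive towards the vertex. Put
$$\alpha=\frac{\theta_1+\theta_2}{\beta}<\frac\pi\beta,\qquad H(z)=r^{\alpha}\cos(\alpha\theta-\theta_1),\qquad U(z)=r^{-\alpha}\cos(\alpha\theta-\theta_1).$$
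The cosine is positive on $[0,\beta]$. For reflected Brownian motion, $\alpha$ and $H$ come from Varadhan and Williams [18], and $U$ is the invariant density of [19].

**Theorem 6.1.** *Suppose that $M=0$ and that the support of $\mu$ generates $\mathbb Z^2$. If $\alpha>0$, the walk is recurrent, and there is $C_0>0$ such that*
$$\lim_{|z|\to\infty}\frac{\pi(z)}{\varpi^{(1)}_{z_2}\,\varpi^{(2)}_{z_1}\,U(z)}=C_0.\tag{6.1}$$
*The walk is positive recurrent if and only if $\alpha>2$. In that case*
$$\pi_{n,j}\sim C_0\,U(1,0)\,\varpi_j^{(1)}\,n^{-\alpha},\qquad \sum_j\pi_{n,j}\sim C_0\,n^{1-\alpha}\int_0^\infty U(1,y)\,dy .$$

We first determine the moments of $\pi$, then its smooth averages, and finally its individual values.

### 6.2 Test functions and moments

Let $b_l(j)$ be the multiple of $e^{-\delta j}$ with $\varpi^{(l)}(b_l)=1$. By Lemma 6.1, there are $\mathbb R^2$-valued sequences $u_l(j)=O(e^{-\delta j})$ such that
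$$(I-Q_l)u_l=m_l-b_lM^{(l)}.$$
For $f$ of class $C^3$ on $\mathbb R_+^2\setminus\{0\}$, define
$$f^\sharp(z)=f(z)+\big(u_1(z_2)+u_2(z_1)\big)\cdot\nabla f(z),$$
$$\mathcal Af(z)=\mathcal Lf(z)+\big(b_1(z_2)M^{(1)}+b_2(z_1)M^{(2)}\big)\cdot\nabla f(z).$$
We set $f^\sharp$, $\mathcal Af$ and $\mathcal Lf$ equal to $0$ at the origin. Put
$$\|f\|_{(\gamma)}=\max_{0\le p\le3}\ \sup_{z\neq0}|z|^{p-\gamma}|\nabla^pf(z)|,$$
$$\omega_\gamma(z)=(1+|z|)^{\gamma-2}+(e^{-\delta z_1}+e^{-\delta z_2})(1+|z|)^{\gamma-1}.$$
Call $f$ *admissible* if $M^{(1)}\cdot\nabla f=0$ on the horizontal axis and $M^{(2)}\cdot\nabla f=0$ on the vertical axis. In polar coordinates these conditions read
$$f_\theta=r f_r\tan\theta_1\ \text{ at }\theta=0,\qquad f_\theta=-rf_r\tan\theta_2\ \text{ at }\theta=\beta .$$
The function $H$ is admissible, and $\mathcal LH=0$.

**Lemma 6.2.** *Let $\gamma\ge0$ and $\|f\|_{(\gamma)}<\infty$. The following hold, with $C$ independent of $f$.*

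1. *$|(P-I)f^\sharp-\mathcal Af|\le C\|f\|_{(\gamma)}\,\omega_{\gamma-1}$.*
2. *If $f$ is admissible, then $\mathcal Ef:=(P-I)f^\sharp-\mathcal Lf$ satisfies $|\mathcal Ef|\le C\|f\|_{(\gamma)}\,\omega_{\gamma-1/2}$.*
3. *If $P$ is recurrent and $\pi(\omega_\gamma)<\infty$, then $\pi((P-I)f^\sharp)=0$.*

*Proof.* Normalize $\|f\|_{(\gamma)}=1$.

**1.** It suffices to consider large $z$ with $z_1\ge z_2$. Steps longer than $|z|/4$ contribute $O(e^{-c|z|})$, and so do the terms containing $u_2$ or $b_2$. On the other steps $P=P_1$. Taylor's formula gives
$$(P-I)f^\sharp=\mathcal Lf+\big(m_1+(Q_1-I)u_1\big)(z_2)\cdot\nabla f+O\big(|z|^{\gamma-3}+e^{-\delta z_2}|z|^{\gamma-2}\big).$$
The vector multiplying $\nabla f$ equals $b_1(z_2)M^{(1)}$.

**2.** For $z_1\ge z_2$, admissibility gives $|M^{(1)}\cdot\nabla f(z)|\le Cz_2|z|^{\gamma-2}$. Multiply by $b_1(z_2)$, and distinguish $z_2\le|z|^{1/2}$ from $z_2>|z|^{1/2}$.

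**3.** Let $\chi$ be smooth with compact support and equal to $1$ near $0$. The functions $f_N=f\chi(\cdot/N)$ have bounded norms $\|f_N\|_{(\gamma)}$, so $|(P-I)f_N^\sharp|\le C\omega_\gamma$. Since $f_N^\sharp$ has finite support, $\pi((P-I)f_N^\sharp)=0$. Apply dominated convergence. ∎

**Lemma 6.3.**

1. *If $\alpha>0$, the walk is recurrent and $\pi(\omega_\gamma)<\infty$ for all $\gamma<\alpha$. In particular, $\pi(z)\le C(1+|z|)^2$.*
2. *If the walk is recurrent, then $\pi(\omega_\gamma)=\infty$ for all $\gamma>\max(\alpha,0)$.*

*Proof.* By monotonicity we may assume $0<\gamma<\pi/\beta$. Consider
$$f=r^\gamma\cos(\gamma'\theta-\theta_1'),\qquad \gamma'\beta=\theta_1'+\theta_2',\qquad|\theta_l'|<\pi/2 .$$
Then $f\asymp|z|^\gamma$ and $\mathcal Lf=\frac12(\gamma^2-\gamma'^2)r^{-2}f$. On side $l$, the sign of $M^{(l)}\cdot\nabla f$ is that of $\gamma'\tan\theta_l'-\gamma\tan\theta_l$.

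First choose $\theta'_1,\theta_2'$ with $\gamma'=\gamma$, such that both differences $\theta_l'-\theta_l$ have the sign of $\gamma-\alpha$. Then perturb them slightly so that $\gamma-\gamma'$ also has this sign. The boundary signs persist in small cones around the axes. Outside these cones, the corresponding $b_l$ is exponentially small in $|z|$. By Lemma 6.2(1), outside a finite set $S_0$,
$$\operatorname{sign}(\gamma-\alpha)\,(P-I)f^\sharp\ge c\,\omega_\gamma .\tag{6.2}$$
Also $f^\sharp(z)\to\infty$ as $|z|\to\infty$.

**1.** If $\gamma<\alpha$, then (6.2) gives recurrence by Foster's criterion. It also bounds the expected sum of $\omega_\gamma$ before hitting $S_0$, starting from $z$, by $C(1+|z|)^\gamma$. Formula (2.2), applied to the set $S_0$, gives $\pi(\omega_\gamma)<\infty$.

**2.** Let $\gamma>\alpha$, and suppose $\pi(\omega_\gamma)<\infty$. Take $K>\max_{S_0}f^\sharp$ and put $g=(f^\sharp-K)^+$. Then $(P-I)g\ge0$ everywhere, with strict inequality where $g>0$. But $g-(f^\sharp-K)$ has finite support, so $\pi((P-I)g)=0$ by Lemma 6.2(3). This is a contradiction. ∎

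### 6.3 Smooth averages

From now on $\alpha>0$, unless stated otherwise.

**Lemma 6.4.** *There is $C_0\ge0$ such that, for every smooth $g$ with compact support in the open quadrant,*
$$N^{\alpha-2}\sum_z\pi(z)g(z/N)=C_0\int gU\,dz+O(N^{-1/4}).\tag{6.3}$$

*Proof.* We construct an admissible solution of $\mathcal Lf=g$. The function
$$\hat g(\lambda,\theta)=2\int_0^\infty r^{1-\lambda}g\,dr$$
is entire in $\lambda$. It decays rapidly in vertical strips, together with its $\theta$-derivatives. Put
$$v(\lambda,\theta)=\int_0^\beta\frac{\cos\big(\lambda(\theta\wedge\vartheta)-\theta_1\big)\cos\big(\lambda(\beta-\theta\vee\vartheta)-\theta_2\big)}{\lambda\sin(\beta(\lambda-\alpha))}\,\hat g(\lambda,\vartheta)\,d\vartheta .$$
The denominator is the Wronskian of the two cosines. Hence
$$v''+\lambda^2v=\hat g,\qquad v'(0)=\lambda v(0)\tan\theta_1,\qquad v'(\beta)=-\lambda v(\beta)\tan\theta_2 .$$
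The poles of $v$ lie in $\{0\}\cup(\alpha+\frac\pi\beta\mathbb Z)$. Away from them, the fraction is bounded in vertical strips. Since $\pi/\beta>\max(1,\alpha)$, the only pole with $0<\operatorname{Re}\lambda\le\alpha+\frac14$ is the simple pole at $\alpha$.

By Mellin inversion,
$$f=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\lambda=\alpha/2}r^\lambda v(\lambda,\theta)\,d\lambda$$
is admissible, solves $\mathcal Lf=g$, and has $\|f\|_{(\alpha/2)}<\infty$. Moving the contour to $\operatorname{Re}\lambda=\alpha+\frac14$ gives
$$f=-a(g)H+\tilde f,\qquad a(g)=\frac{2|\det T|}{\alpha\beta}\int gU\,dz,$$
where $\tilde f$ is admissible and $\|\tilde f\|_{(\alpha+1/4)}<\infty$.

Apply Lemma 6.2(3) to $f(\cdot/N)$. Since $H$ is homogeneous of degree $\alpha$,
$$0=N^{-2}\sum_z\pi(z)g(z/N)-a(g)N^{-\alpha}\pi(\mathcal EH)+\pi\big(\mathcal E[\tilde f(\cdot/N)]\big).$$
By Lemmas 6.2(2) and 6.3(1), the series $\pi(\mathcal EH)$ converges absolutely. By the same lemmas, the last term is at most $CN^{-\alpha-1/4}\pi(\omega_{\alpha-1/4})$ in absolute value, and $\pi(\omega_{\alpha-1/4})$ is finite. This proves (6.3) with
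$$C_0=\frac{2\,\pi\big((P-I)H^\sharp\big)}{\alpha\beta\sqrt{\det\Sigma}} .$$
Taking $g\ge0$ shows that $C_0\ge0$. ∎

### 6.4 Regularity up to the boundary

On $\mathbb Z\times\mathbb Z_+$ put $h(z)=\pi(z)/\varpi^{(1)}_{z_2}$. For $0\le p\le4$, let $B_p$ be the set of lattice points in
$$\big[(1-\tfrac p{10})N,(2+\tfrac p{10})N\big]\times\big[0,(2+\tfrac p{10})N\big].$$

**Lemma 6.5.** *There are $c,C>0$ such that, for large $N$ and all $z,z'\in B_1$,*
$$|h(z)-h(z')|\le C\,\bar h\,\big(|z-z'|/N\big)^{1/2},\qquad\text{where }\ \bar h=\max_{B_4}h+e^{-cN}.$$

*Proof.* The measure $\lambda(z)=\varpi^{(1)}_{z_2}$ is invariant for $P_1$ and satisfies $\lambda\asymp1$. Let
$$\widehat P(z,z')=\lambda(z')P_1(z',z)/\lambda(z)$$
be the dual stochastic kernel. By (2.3), $(\widehat P-I)h=-\nu/\lambda$. On $B_4$, only steps starting in $\{z_1<k\}$ contribute to $\nu$. Since $\pi$ grows at most polynomially, $(\widehat P-I)h=O(e^{-cN})$ there.

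Let $\Delta_1,\Delta_2$ be the forward differences in the two coordinates. The kernel $\widehat P$ commutes with $\Delta_1$, so the same estimate holds for $\Delta_1h$. We claim that, for $v=h$ or $v=\Delta_1h$, and $p=2,3$,
$$\sum_{B_p}\big((\Delta_1v)^2+(\Delta_2v)^2\big)\le CN^{-2}\sum_{B_{p+1}}v^2+O(e^{-cN}).\tag{6.4}$$

Rescale the boxes by $1/N$. Choose a smooth cutoff $\chi$ on the closed quadrant that equals $1$ near the smaller box and has compact support in the relative interior of the larger one. We can arrange that $M^{(1)}\cdot\nabla\chi=0$ on the horizontal axis. To do so, take
$$\chi(x,y)=\chi_1(x-\eta(y))\,\chi_2(y),$$
where $\chi_2=1$ near $0$, and $\eta$ is uniformly small with $\eta(0)=0$ and $\eta'(0)=M_1^{(1)}/M_2^{(1)}$.

Let $\psi=(\chi(\cdot/N))^\sharp$, extended by zero to the half-plane. It is $O(1/N)$-Lipschitz. By Lemma 6.2(1) with $\gamma=0$, and the boundedness of $jb_1(j)$, we have $(P_1-I)\psi=O(N^{-2})$ on $B_{p+1}$. Consequently $(P_1-I)\psi^2=O(N^{-2})$ on $B_{p+1}$. Outside that box it is $O(e^{-c(N+|z|)})$.

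Now use the identity
$$\sum_{z'}\widehat P(z,z')\big(v(z')-v(z)\big)^2=(\widehat P-I)v^2(z)-2v(z)(\widehat P-I)v(z).$$
Multiply it by $\lambda\psi^2$ and sum over $z$. By duality, the right side becomes
$$\sum_z\lambda\,v^2\,(P_1-I)\psi^2+O(e^{-cN}),$$
which is bounded by the right side of (6.4).

Any two neighbouring sites are joined by a $\widehat P$-path with bounded length, bounded steps, and transition probabilities bounded below. At high levels, this follows from $d=1$. At the finitely many other levels, it follows from horizontal invariance and the irreducibility of $P_1$, which holds by Assumption 3 and $d=1$. The Cauchy–Schwarz inequality along these paths proves (6.4).

Applying (6.4) twice gives
$$\sum_{B_3}\big((\Delta_1h)^2+(\Delta_2h)^2\big)\le C\bar h^2,\qquad\sum_{B_2}(\Delta_1\Delta_2h)^2\le CN^{-2}\bar h^2 .$$
Every sequence $a$ on an interval of length $\asymp N$ satisfies
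$$\max a^2\le C\Big(N^{-1}\sum a^2+N\sum(\Delta a)^2\Big).$$
Apply this to $\Delta_2h$ along each row of $B_2$, and sum over the rows. It follows that $\sum(\Delta_2h)^2\le C\bar h^2/N$ along every column of $B_2$. In the same way, $\sum(\Delta_1h)^2\le C\bar h^2/N$ along every row. Join $z$ to $z'$ by a horizontal and a vertical segment, and apply the Cauchy–Schwarz inequality. ∎

### 6.5 Proof of Theorem 6.1

Let $a=\alpha$ if $C_0>0$, and $a=\alpha+\frac14$ if $C_0=0$. By (6.3), $N^{-2}\sum_z\pi(z)g(z/N)=O(N^{-a})$ for every test function $g$. We first show that
$$\pi(z)=O(|z|^{-a}).\tag{6.5}$$

Fix a small $\varepsilon>0$. Choose finitely many non-negative test functions of integral one, supported in the open quadrant, such that each point of $[1,2]\times[0,2]$ is within distance $\varepsilon$ of the whole support of one of them. By Lemma 6.5,
$$h(z)\le C\varepsilon^{1/2}\bar h+C_\varepsilon N^{-a},\qquad z\in B_0 .$$
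Put $S_l=2^{la}\max\{\pi(z):2^l\le|z|\le2^{l+1}\}$. Taking $N=2^l$, and using also the symmetric estimate, we get
$$S_l\le C\varepsilon^{1/2}\max_{|i-l|\le1}S_i+C_\varepsilon .$$
After enlarging $C_\varepsilon$, this holds for all $l\ge0$.

Let $K=2^{a+3}$. By Lemma 6.3(1), the number $Z=\sup_lK^{-|l-l_0|}S_l$ is finite for every $l_0$. It satisfies $Z\le CK\varepsilon^{1/2}Z+C_\varepsilon$. Choose $\varepsilon$ with $CK\varepsilon^{1/2}\le\frac12$. Then $S_{l_0}\le 2C_\varepsilon$ for every $l_0$, which proves (6.5).

If $C_0=0$, then (6.5) gives $\pi(\omega_{\alpha+1/8})<\infty$, contrary to Lemma 6.3(2). Hence $C_0>0$, $a=\alpha$, and $\bar h=O(N^{-\alpha})$.

Now let $\varepsilon$ be arbitrarily small, let $z_1\ge z_2$, and take $N=z_1$. By Lemma 6.5, $N^\alpha h(z)$ differs by $O(\varepsilon^{1/2})$ from the average of $N^\alpha h$ against one of the finitely many test functions. By (6.3), and since $\varpi_j^{(1)}\to1$, that average equals $C_0U(z/N)+O(\varepsilon)+o(1)$.

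The function $U$ is homogeneous of degree $-\alpha$ and is bounded below on $\{1\}\times[0,1]$. Letting first $N\to\infty$ and then $\varepsilon\to0$ proves (6.1) for $z_1\ge z_2$. The other half of the quadrant is symmetric.

By (6.1), for $\alpha>0$ the measure $\pi$ is finite exactly when $\alpha>2$. If $\alpha\le0$ and the walk is recurrent, then $\pi(\omega_{1/2})=\infty$ by Lemma 6.3(2). Since $\omega_{1/2}$ is bounded, $\pi$ is infinite. The last two formulas of the theorem follow from (6.1), the second by a Riemann sum. ∎

## 7 Examples and Concluding Remarks

**Example 1 (two queues with common input).** Consider the recursion $W_{n+1}=(W_n+X_{n+1})^+$, taken coordinatewise. The $X_n$ are independent with law $\mu$, and $M_1,M_2<0$. Suppose that the chain is irreducible and satisfies Assumption 2. Arrival and service batches may both be unbounded. Assumptions 1 and 3 hold with $k=1$, and the chain is positive recurrent.

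Let $s_0>0$ solve $\phi(s_0,0)=1$, and put $m=\partial_t\phi(s_0,0)$. Theorem 5.1 gives
$$\pi_{n,j}\sim c_j(n)\times\begin{cases}e^{-s_0n},&m<0,\\ n^{-1/2}e^{-s_0n},&m=0,\\ n^{-3/2}x_3^{-n},&m>0.\end{cases}$$

To see this, note that $A(s_0)$ is the stochastic kernel of a one-dimensional Lindley chain with drift $m$. If $m\le0$, that chain is recurrent, so $x^*=e^{s_0}$. We have $x^*=x_3$ exactly when $m=0$. Also $\underline t\le0$ on $[0,s_0]$, so $\widetilde x_1>x^*$.

If $m>0$, then $t_0=\underline t(s_+)<0$, so $\widetilde x_1=\infty$. The vector $(e^{t_0i})_i$ is superharmonic for $A(s_+)$, strictly at $i=0$. Hence $\rho_0(s_+)<1$ and $x^*=\infty$.

**Example 2 (every power occurs).** Let $0<p<1$ and $0<q<1$. In the interior, give probability $p/2$ to each of $\pm(1,-1)$, and $(1-p)/4$ to each of $\pm e_1,\pm e_2$. On the horizontal axis, take the step $-e_1$ with probability $1-q$ and the step $e_2$ with probability $q$. Use the symmetric rule on the vertical axis. From the origin, take the steps $e_1$ and $e_2$ with equal probability. Then
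$$\cos\beta=\frac{2p}{1+p},\qquad \alpha=\frac2\beta\arctan\frac{(1-q)/q-\cos\beta}{\sin\beta}.$$
As $q$ decreases from $1/2$ to $0$, the exponent $\alpha$ increases from $1$ to $\pi/\beta$. Also $\beta\to0$ as $p\to1$. Hence every tail $n^{-\alpha}$ with $\alpha>2$ occurs, already for nearest-neighbour walks.

Theorems 5.1 and 6.1 show that the four types of [12] do not depend on the size of the jumps, and that zero drift adds a continuous family of power laws. The leading constants are proved positive, but they depend on the transitions near the origin and are not given in closed form. We have not treated zero-drift walks whose interior steps generate a proper sublattice. For non-zero drift, we have not treated marginal distributions or oblique directions.
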